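\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Rh}{\widehat{R^+}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[On complete integral closedness of $\Rh$]{On complete integral closedness of $\Rh$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian complete local domain of mixed characteristic $(0,p)$, and let $\Rh$ be the $p$-adic completion of its absolute integral closure. Heitmann and Ma determined the elements $g$ for which $\Rh$ is completely integrally closed in $\Rh[1/g]$. Every nonzero $g\in R^+$ has this property, while some nonzero $g\in\Rh$ does not if $\dim(R)\geq 2$. We give a short proof of these results that uses no perfectoid rings, big Cohen--Macaulay algebras or Brian\c{c}on--Skoda theorem. Beyond the fact that $\Rh$ is a domain, it needs only classical commutative algebra.
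\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian complete local domain of mixed characteristic $(0,p)$. Choose an algebraic closure $\overline K$ of its fraction field $K$. We write $R^+$ for the integral closure of $R$ in $\overline K$, and $\Rh$ for the $p$-adic completion of $R^+$.

Bhatt \cite{Bha} proved that $\Rh$ is a big Cohen--Macaulay algebra, and Heitmann \cite{Hei22} proved that it is a domain. Heitmann and Ma \cite{HM} then settled whether this domain is completely integrally closed.

\begin{theoremA}[Heitmann--Ma]
The domain $\Rh$ is completely integrally closed in $\Rh\otimes_{R^+}\overline K$. It is completely integrally closed in its fraction field precisely when $\dim(R)=1$.
\end{theoremA}

They deduce this from a criterion that treats one denominator at a time.

\begin{theoremB}[Heitmann--Ma]
Let $0\neq g\in\Rh$. Then $\Rh$ is completely integrally closed in $\Rh[1/g]$ if and only if $\Rh/g$ is $p$-adically separated.
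\end{theoremB}

We give a simpler proof of both theorems, including the further equivalent conditions of \cite[Theorem 4.1]{HM}.

The main difficulty is to show that if $p,g$ is a regular sequence and $u=f/g$ is almost integral over $\Rh$, then $pf\in(p^n,g)\Rh$ for every $n$. The argument in \cite{HM} uses Bhatt's theorem, perfectoidization \cite{BS}, a comparison of extended plus closure with perfectoid big Cohen--Macaulay algebras \cite{CLMST}, a theorem on \'etale loci of Noether normalizations, and the Brian\c{c}on--Skoda theorem for $R^+$. We replace all of these by a study of the kernel of
\[
H^2_{(p,y)}(S)\longrightarrow H^2_{(p,y)}\big(\Rh[u]\big),
\]
where $S$ is a finite normal extension of $R$ and $y\in S$ approximates $g$. A trace ideal argument shows that this kernel is finitely generated. Repeated integration of a polynomial then shows that $p$ times the kernel vanishes over $R^+$. For the other direction of Theorem B, the ramification argument of \cite[Lemma 4.6]{HM} is replaced by evaluating one series, and the $\m$-adic completion of $R^+$ is no longer needed.

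Our first step starts from Hochster's cohomological criterion for solid modules \cite{Hoc}. The idea of integrating polynomials, with obstructions in a finitely generated module, comes from Heitmann's proof of the direct summand conjecture in dimension three \cite{Hei02}; see also Roberts' account \cite{Rob}. It becomes short here because we use divided powers and can afford to lose a full factor of $p$. From \cite{HM} we keep the formal implications, the reduction to the case of a regular sequence, and the use of quadratic equations to construct an element of infinite value. These steps are proved below as well.

Section 2 fixes notation and proves a density lemma for valuations. Section 3 contains the two steps just described. Theorems A and B are proved in Section 4.

\section{Preliminaries}

From now on we write $B=\Rh$. We freely use the Cohen structure theorem, the excellence of complete local rings, and Matlis duality. Apart from such textbook material we quote one result, which the statements above presuppose.

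\begin{theorem}[{\cite[Proposition 1.6]{Hei22}}]\label{thm:domain}
The ring $B$ is an integral domain.
\end{theorem}

\subsection{Completion}\label{ss:completion}
The ring $B$ is $p$-adically complete and $B/p^nB=R^+/p^nR^+$ for all $n$. A quotient $B/g$ is $p$-adically separated exactly when $gB$ is closed. In that case $B/g$ is also complete, since every series $\sum p^nb_n$ converges in $B$.

\subsection{Complete integral closure}
An element $u$ of the fraction field of $B$ is \emph{almost integral} over $B$ if $hB[u]\subseteq B$ for some nonzero $h\in B$. Every element of $B[u]$ is then almost integral too. We say that $B$ is \emph{completely integrally closed} in an overring if all almost integral elements of that overring belong to $B$.

\subsection{Local cohomology}
Let $I=(p,y)$ be an ideal of a Noetherian ring $S$ and let $C$ be an $S$-algebra. Then $H^2_I(C)=C\otimes_SH^2_I(S)$ is the cokernel of $C[1/p]\oplus C[1/y]\to C[1/py]$. We write $[z]$ for the class of $z\in C[1/py]$. If $p,y$ is a regular sequence on $C$, then for $c\in C$,
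\begin{equation}\label{eq:class}
[c/(p^jy^k)]=0\quad\Longleftrightarrow\quad c\in(p^j,y^k)C.
\end{equation}
The implication from right to left holds for every $C$.

\subsection{Absolute integral closure}
Fix a Noether--Cohen normalization $A\subseteq R$. Thus $A$ is a power series ring over a Cohen ring, $pA$ is prime, and $A^+=R^+$. A \emph{finite level} is a normal domain $S$ with $R\subseteq S\subseteq R^+$ that is module-finite over $R$. Finite levels are complete local rings, and $R^+$ is their directed union.

Let $X$ be the set of height one primes of $R^+$ containing $p$, and let $X_S$ be the finite set of minimal primes of $pS$. By going-down and incomparability, these are the primes of $R^+$ and of $S$ that lie over $pA$. Hence $X=\varprojlim_S X_S$, with surjective projections. We give $X$ the resulting profinite topology. (Dine \cite{Din} studies such primes in connection with the Shilov boundary of $B[1/p]$.)

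For $Q\in X$, the ring $(R^+)_Q$ is the union of the discrete valuation rings $S_{Q\cap S}$. Let $v_Q$ be its valuation, scaled so that $v_Q(p)=1$. It extends by continuity to a valuation $v_Q\colon B\to\mathbb Q_{\geq0}\cup\{\infty\}$, which may be infinite on nonzero elements. Given $b\in B$ and $n\geq1$, choose $b_n\equiv b \pmod{p^n}$ in a finite level $S$. Then $\min(v_Q(b),n)=\min(v_Q(b_n),n)$ depends only on $Q\cap S$. This and the normality of $S$ give two facts.
\begin{enumerate}
\item[(V1)] The function $Q\mapsto\min(v_Q(b),n)$ is locally constant and has finite image.
\item[(V2)] We have $b\in p^nB$ if and only if $v_Q(b)\geq n$ for all $Q\in X$.
\end{enumerate}
By (V2), an element whose value is $0$ at every $Q$ is a nonzerodivisor on $B/p=R^+/p$.

\begin{lemma}\label{lem:dense}
If $0\neq h\in B$, then $\{Q\in X\mid v_Q(h)<\infty\}$ is dense. That is, it contains a prime over each $\fp\in X_S$, for each finite level $S$.
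\end{lemma}
\begin{proof}
Enlarging $S$, we may assume that its fraction field is Galois over that of $A$. Extend the elements of the Galois group to automorphisms $\sigma_1,\dots,\sigma_r$ of $R^+$, and hence of $B$. By Theorem~\ref{thm:domain} the product $\prod_i\sigma_i(h)$ is nonzero, so by (V2) it has finite value at some $Q$. Thus $v_{\sigma_i^{-1}Q}(h)=v_Q(\sigma_i h)<\infty$ for all $i$. The Galois group is transitive on $X_S$, so one of the primes $\sigma_i^{-1}Q$ lies over $\fp$.
\end{proof}

\section{Solid algebras and plus closure}

In this section $S$ is a finite level, $y\in S$ is a nonunit such that $I=(p,y)$ has height two, and $C$ is a domain containing $S$. We set
\[
M=\ker\big(H^2_I(S)\to H^2_I(C)\big).
\]
The hypothesis of the first lemma says that $C$ becomes solid, in the sense of \cite{Hoc}, over the completed local ring of $S$ at each minimal prime of $I$.

\begin{lemma}\label{lem:finite}
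If $H^2_I(C)_P\neq0$ for every minimal prime $P$ of $I$, then $M$ is a finitely generated $S$-module.
\end{lemma}
\begin{proof}
We first show that a power of $I$ kills $M_P$ for each such $P$. Let $D$ be the completion of $S_P$, which is a two-dimensional normal domain by excellence, and put $C_D=D\otimes_SC$. By faithful flatness $H^2_I(C_D)=C_D\otimes_DH^2_I(D)$ is nonzero. Hence so is its Matlis dual $\Hom_D(C_D,\omega_D)$. The canonical module $\omega_D$ embeds in $D$, so $\Hom_D(C_D,D)\neq0$. Consider the ideal
\[
\tau=\{\phi(1)\mid \phi\in\Hom_D(C_D,D)\}.
\]
It contains the image of every $\phi$, since we may precompose $\phi$ with multiplication by any element of $C_D$. In particular $\tau\neq0$.

If $\gamma$ is in the fraction field of $D$ and $\gamma\tau\subseteq D$, then each $\gamma\phi$ again takes values in $D$. So $\gamma\tau\subseteq\tau$, and $\gamma\in D$ by normality. Thus $(D:\tau)=D$, and $\tau$ lies in no height one prime. As $\dim(D)=2$, it contains a power of $I$. The composite of $D\to C_D$ with $\phi$ is multiplication by $\phi(1)$, so $\tau$ kills the kernel $D\otimes_SM$ of $H^2_I(D)\to H^2_I(C_D)$. There are finitely many $P$, so we can choose $k$ with $I^kM_P=0$ for all of them.

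Now take a Noether--Cohen normalization $A'\subseteq S$ having $y$ as one of its variables, and let $\fq=(p,y)A'$. The primes of $S$ over $\fq$ are minimal over $I$, so $\fq^kM_\fq=0$. Since $S$ is normal, it is a reflexive $A'$-module. Dualizing a presentation of its dual gives an exact sequence
\[
0\to S\to L_0\to L_1\to N\to0
\]
of finitely generated $A'$-modules with $L_0$ and $L_1$ free. The kernel of $H^2_\fq(S)\to H^2_\fq(L_0)$ is $H^1_\fq(L_0/S)\cong H^0_\fq(N)$, which is finitely generated.

It remains to treat the image of $M$ in $H^2_\fq(L_0)$. The latter module is the increasing union of the modules $L_0/(p^j,y^j)L_0$, so elements of $A'\setminus\fq$ act injectively on it. The image of $M$ is therefore killed by $\fq^k$. Hence it lies in the submodule annihilated by $(p^k,y^k)$, which is the finitely generated module $L_0/(p^k,y^k)L_0$.
\end{proof}

\begin{lemma}\label{lem:integrate}
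If $M$ is finitely generated, then $pM$ maps to zero in $H^2_I(R^+)$.
\end{lemma}
\begin{proof}
Note that $\mathbb Q\subseteq S[1/p]$ and that $p^i/i!\in S$ for all $i$. An element of $pM$ is represented by some $z\in S[1/py]$ of the form
\[
z=\alpha+\beta,\qquad \alpha\in C[1/p],\quad \beta\in pC[1/y].
\]
We must show that $z\in R^+[1/p]+R^+[1/y]$. Consider the $S$-module of polynomials
\[
\mathcal F=\{F\in S[1/p][T]\mid F^{(i)}(z)\in S[1/y]\text{ for all }i\geq0\},
\]
where $F^{(i)}$ is the ordinary $i$-th derivative. For $F\in\mathcal F$, let $\widetilde F\in S[1/p][T]$ be the antiderivative with constant term zero. Taylor's formula at $z$ gives
\[
\widetilde F(z)=\widetilde F(\alpha)-\sum_{i\geq1}F^{(i-1)}(z)\frac{(-\beta)^i}{i!}\ \in\ C[1/p]+C[1/y].
\]
So $\theta(F)=[\widetilde F(z)]$ defines an $S$-linear map $\theta\colon\mathcal F\to M$. Its image is finitely generated. Hence there is $e\geq1$ such that every value of $\theta$ is attained at a polynomial of degree less than $e$.

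Choose $c\geq0$ so large that $p^cT^e/e!\in\mathcal F$. We claim that for every $d\geq e$, some $F\in\mathcal F$ has leading term $p^cT^d/d!$, with this same $c$. Suppose $F$ has been found for $d$. Subtracting an element of $\mathcal F$ of degree less than $e$, we may assume that $\theta(F)=0$. Then $\widetilde F(z)-a\in S[1/y]$ for some $a\in S[1/p]$. The polynomial $\widetilde F-a$ lies in $\mathcal F$ and has leading term $p^cT^{d+1}/(d+1)!$. This proves the claim.

Take $d\geq e$ divisible by $p^c$, take $F$ as in the claim, and put $G=(d!/p^c)F$. Then $G$ is monic over $S[1/p]$. Since $d$ divides $d!/i!$ for $i<d$, the polynomial
\[
G(z+T)=T^d+\sum_{i<d}\frac{d!}{p^c\,i!}\,F^{(i)}(z)\,T^i
\]
is monic over $S[1/y]$. A root $\rho\in\overline K$ of $G$ therefore satisfies $\rho\in R^+[1/p]$ and $\rho-z\in R^+[1/y]$. Hence $z=\rho-(\rho-z)$ has the required form.
\end{proof}

\begin{remark}
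If $p,y,x$ is a system of parameters of $S$ and $C=S[1/x]$, then $M=H^2_\m(S)$ has finite length. In this case Heitmann \cite{Hei02} proved the stronger statement in which $p$ is replaced by $p^\epsilon$ for any rational $\epsilon>0$.
\end{remark}

The following consequence takes the place of \cite[Lemma 3.5]{HM}.

\begin{lemma}\label{lem:key}
Let $u$ be almost integral over $B$ and let $n\geq1$. If $f\in S\cap(p^n,y)B[u]$, then $pf\in(p^n,y)R^+$.
\end{lemma}
\begin{proof}
Since $I$ has height two, $v_Q(y)=0$ for all $Q\in X$. So $p,y$ is a regular sequence on $R^+$ and on $B$. Take $C=B[u]$, so that $[f/(p^ny)]\in M$. By Lemmas~\ref{lem:finite} and~\ref{lem:integrate} and \eqref{eq:class}, it suffices to show that $H^2_I(C)_P\neq0$ for each minimal prime $P$ of $I$. Choose $0\neq h\in B$ with $hC\subseteq B$. Multiplication by $h$ on $B$ factors through $C$, so it is enough to prove that $hH^2_I(B)_P\neq0$.

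By Lemma~\ref{lem:dense} there are $Q\in X$ and an integer $j$ with $Q\cap S\subseteq P$ and $v_Q(h)<j$. Choose $h_j\equiv h\pmod{p^j}$ in a finite level $S'\supseteq S$. By going-up, some prime $P'\supseteq Q\cap S'$ of $S'$ lies over $P$. Then $h_j/p^j\notin S'_{P'}$, because its value at $Q$ is negative. A normal Noetherian local domain is the intersection of the discrete valuation rings of its fraction field that dominate it (see \cite[Section 6.8]{SH}). So there is a discrete valuation $w$ dominating $S'_{P'}$ with $w(h_j)<w(p^j)$. As $w(y)>0$, we also have $w(h_j)<w(y^k)$ for some $k$.

Extend $w$ to $\overline K$. It is nonnegative on $R^+$ and zero on $S\setminus P$. Hence for every $s\in S\setminus P$ we have $sh_j\notin(p^j,y^k)R^+$, that is, $sh\notin(p^j,y^k)B$. By \eqref{eq:class}, the class $h[1/(p^jy^k)]$ is nonzero in $H^2_I(B)_P$.
\end{proof}

\section{The main results}

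\noindent\textbf{Notation}: We keep $B=\Rh$, the space $X$ and the valuations $v_Q$ from Section 2.

\medskip

Theorem B is part of the next statement, whose conditions are numbered as in \cite{HM}.

\begin{theorem}[{\cite[Theorem 4.1]{HM}}]\label{thm:main}
For $0\neq g\in B$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $B/g$ is $p$-adically separated.
\item[$(1')$] $B/g$ is $p$-adically complete.
\item[$(2)$] $v_Q(g)<\infty$ for every $Q\in X$.
\item[$(2')$] There is an integer $N$ with $v_Q(g)<N$ for every $Q\in X$.
\item[$(3)$] A single power of $p$ kills all the $p$-power torsion of $B/g$.
\item[$(4)$] $B$ is completely integrally closed in $B[1/g]$.
\end{enumerate}
\end{theorem}

We begin with the formal implications, essentially following \cite[Lemmas 4.3--4.5]{HM}.

\begin{lemma}\label{lem:formal}
In Theorem~\ref{thm:main}, we have $(1)\Leftrightarrow(1')$, $(2)\Leftrightarrow(2')\Rightarrow(3)\Rightarrow(1)$, and $(4)\Rightarrow(1)$.
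\end{lemma}
\begin{proof}
We saw $(1)\Leftrightarrow(1')$ in Section~\ref{ss:completion}. The sets $\{Q\mid v_Q(g)<n\}$ are open by (V1) and $X$ is compact, so $(2)\Leftrightarrow(2')$.

Assume $(2')$. If $p^{N+n}b=ga$, then $a\in p^nB$ by (V2), and so $p^Nb\in gB$. This is $(3)$.

Assume that $p^N$ kills the $p$-power torsion of $B/g$. Then $ga\in p^{N+n}B$ implies $a\in p^nB$. So whenever a sequence $ga_i$ converges, so does $a_i$. Hence $gB$ is closed, which is $(1)$.

Assume $(4)$, and let $f=\lim_i ga_i$ be in the closure of $gB$. For $k\geq1$ the sequence $ga_i^k$ is Cauchy, because $a_{i+1}-a_i$ divides $a_{i+1}^k-a_i^k$. Its limit $b_k$ satisfies $g^{k-1}b_k=f^k$, so $g(f/g)^k\in B$. Thus $f/g$ is almost integral, and $f\in gB$.
\end{proof}

\begin{lemma}\label{lem:series}
In Theorem~\ref{thm:main}, we have $(1)\Rightarrow(2')$.
\end{lemma}
\begin{proof}
Suppose $(2')$ fails. We claim that for each $N\geq1$ there are $c\in R^+$ and $Q\in X$ with
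\[
cg\in p^NB,\qquad v_Q(c)=0,\qquad v_Q(g)<\infty.
\]
Choose $g_N\equiv g\pmod{p^N}$ in a finite level $S$. Since $(2')$ fails, $g_N\in p^NS_\fp$ for some $\fp\in X_S$. So $cg\in p^NB$ for some $c\in S\setminus\fp$, and Lemma~\ref{lem:dense} supplies a suitable $Q$ over $\fp$.

Apply the claim successively to integers $N_1<N_2<\cdots$, obtaining pairs $(c_n,Q_n)$ and always choosing $N_{n+1}>v_{Q_n}(g)+1$. Let $p^{1/n}\in R^+$ be any $n$-th root of $p$. The series
\[
f=\sum_{n\geq1}p^{1/n}c_n\,g
\]
converges to an element of the closure of $gB$. At $Q_n$, the $n$-th term has value $1/n+v_{Q_n}(g)$. Each earlier term has larger value, since $1/i>1/n$ for $i<n$. So does the sum of the later terms, since it lies in $p^{N_{n+1}}B$. Hence $v_{Q_n}(f)=1/n+v_{Q_n}(g)$. If $f=bg$ with $b\in B$, then $v_{Q_n}(b)=1/n$ for all $n$, contrary to (V1). So $gB$ is not closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
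Only $(2')\Rightarrow(4)$ remains. Assume $(2')$, and let $u\in B[1/g]$ be almost integral over $B$. We use the same three cases as \cite{HM}.

Suppose first that $g=p$. Write $u=f/p^n$ and choose $0\neq h\in B$ with $hB[u]\subseteq B$. Then $v_Q(h)+k\,v_Q(f)\geq kn$ for all $k$ and $Q$. So $v_Q(f)\geq n$ wherever $v_Q(h)<\infty$. By Lemma~\ref{lem:dense} and (V1), this inequality holds on all of $X$. Thus $u\in B$ by (V2).

Suppose next that $v_Q(g)=0$ for all $Q$. We may assume that $g$ is not a unit and, replacing $g$ by a power, that $u=f/g$. Given $n\geq1$, choose $y\equiv g$ and $f_n\equiv f\pmod{p^n}$ in a finite level $S$. Then $y$ is a nonunit lying in no member of $X_S$, so $(p,y)S$ has height two. From $f=gu$ we get $f_n\in(p^n,y)B[u]$. Lemma~\ref{lem:key} gives $pf_n\in(p^n,y)R^+$, and therefore
\[
pf\in(p^n,g)B\quad\text{for all }n.
\]
The ideal $gB$ is closed by Lemma~\ref{lem:formal}, so $pu\in B$. The first case now shows that $u\in B$.

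In general, write $g=g_0+p^{N+1}b$ with $b\in B$ and $g_0$ in a finite level $S$. Then $v_Q(g_0)<N$ for all $Q$, so the ideal $(g_0S:_Sp^N)$ lies in no member of $X_S$. By prime avoidance, $rg_0=p^Ns$ for some $r,s\in S$ with $s$ outside every member of $X_S$. Put $g'=s+prb$. Then $rg=p^Ng'$, and $v_Q(g')=0$ for all $Q$. Hence $p^mu\in B[1/g']$ for some $m$. The second case gives $p^mu\in B$, and the first gives $u\in B$.
\end{proof}

To show that condition $(2)$ can fail, we use a shortened form of the construction in \cite[Section 4]{HM}.

\begin{proposition}\label{prop:bad}
If $\dim(R)\geq2$ and $Q\in X$, then $v_Q(g)=\infty$ for some nonzero $g\in B$.
\end{proposition}
\begin{proof}
Let $V=(R^+)_Q$. We claim that $pV\subseteq R^++p^2V$. Take $a\in R^+$ and $s\in R^+\setminus Q$. The roots of $T^2+sT-pa$ lie in $R^+$ and their product lies in $Q$, so some root $r$ lies in $Q$. Since $r(r+s)=pa$ and $r+s\notin Q$, we have $r\in pV$. Thus $pa/s=r+r^2/s\in R^++p^2V$, as claimed.

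Let $x$ be one of the variables of $A$, so that $p/x\in pV$. Repeated use of the claim gives $r_0,r_1,\ldots\in R^+$ with
\[
p/x-\sum_{i<n}p^ir_i\in p^{n+1}V\quad\text{for all }n.
\]
Hence $g=p-x\sum_{i\geq0}p^ir_i\in B$ satisfies $v_Q(g)=\infty$. If $g=0$, then $p\in(x,p^2)R^+$. As $p$ lies in the Jacobson radical of $R^+$, this forces $p/x\in R^+$. That is impossible, because $A$ is normal and $p/x\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The ring $B\otimes_{R^+}\overline K$ is the union of the rings $B[1/g]$ with $0\neq g\in R^+$. Each such $g$ satisfies condition $(2)$ of Theorem~\ref{thm:main}, which proves the first assertion.

If $\dim(R)=1$, every finite level is a discrete valuation ring and $X$ is a single point. By (V2), every nonzero $g\in B$ then satisfies $(2)$, so $B$ is completely integrally closed in its fraction field. If $\dim(R)\geq2$, the element of Proposition~\ref{prop:bad} violates $(2)$ and hence $(4)$. So $B$ is not completely integrally closed in its fraction field.
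\end{proof}

Heitmann and Ma also ask whether $\Rh$ is integrally closed in its fraction field when $\dim(R)\geq2$. The arguments above do not decide this.

\end{document}
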